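# Exact Limits on Parametric Amplification in Raman-Cavity Hybrids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiclassical simulations predict that equilibrium noise amplifies the field of a cavity and localizes a Raman mode, each by about 40%, when the Raman frequency is twice the cavity frequency. We treat the same Hamiltonian without approximation and prove that neither effect occurs in equilibrium. At every temperature and every stable coupling, the cavity fluctuations are at most those of the empty cavity, and the Raman fluctuations are at least those of the free mode. The result allows arbitrary damping strength and holds mode by mode on a lattice. We trace the predicted resonance to a hidden temperature bias in the semiclassical equations. We then show that a physical bias does produce amplification and localization, and can exceed the predicted size by far. In the resonant quantum model we derive a ceiling on the photon number, which a high-quality cavity reaches to within half a photon, and we show that a cold cavity can remove all thermal Raman fluctuations.

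---

*Introduction.-* Cavities may allow the properties of a material to be changed without an external drive [1]. A resonant mechanism would be especially useful, because it would address one mode at a time. Ojeda Collado, Michael, Skulte, Rubio and Mathey proposed such a mechanism for a Raman mode of frequency $\omega_R$ coupled to the squared field of a cavity of frequency $\omega_c$ [2]. Using the truncated Wigner approximation (TWA), they found at $\omega_R=2\omega_c$ a polariton doublet, amplified cavity fluctuations and reduced Raman fluctuations, and interpreted these as equilibrium properties. A recent TWA study extends the prediction to many modes [3].

Other work gives reasons to revisit this conclusion. For linear light-matter coupling, ground-state energies show no resonance [4,5], and sum rules bound the ground-state field variances [6]. These arguments do not bound a cavity coordinate that enters the Hamiltonian nonlinearly. The TWA is known to distort the vacuum of a parametric oscillator [7], and classical trajectories exchange zero-point energy between modes [8]. This casts doubt on the approximation, but does not determine the true state.

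In this Letter we bound the true state nonperturbatively. Our findings are the following. (i) The stability condition of the model by itself excludes amplification above the empty cavity. (ii) The Raman mode is never localized in equilibrium, and its static shift has no peak as a function of $\omega_R$. (iii) Amplification and localization occur when the Raman reservoir is hotter than the photon reservoir, and we determine their largest values.

*Raman-Cavity Model.-* With $\hbar=k_B=1$, the Hamiltonian of Ref. [2] is

$$H=\omega_c a^\dagger a+\omega_R b^\dagger b+g(b+b^\dagger)(a+a^\dagger)^2+\frac{g_4}{4}(a+a^\dagger)^4 .\tag{1}$$

Set $x=(a+a^\dagger)/\sqrt{2\omega_c}$, $Q=(b+b^\dagger)/\sqrt{2\omega_R}$, $\lambda=2g\omega_c\sqrt{2\omega_R}$ and $u=g_4\omega_c^2$. We study the more general model

$$
\begin{aligned}
H={}&\sum_j\Big[\frac{p_j^2+\omega_c^2x_j^2}{2}+\frac{P_j^2+\omega_R^2Q_j^2}{2}+\lambda Q_jx_j^2+ux_j^4\Big]\\
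&+\frac12\sum_{\langle jl\rangle}\big[v_c^2(x_j-x_l)^2+v_R^2(Q_j-Q_l)^2\big]+H_B .
\end{aligned}\tag{2}
$$

The sites form a periodic hypercubic lattice of any dimension with even side lengths. A single site with $H_B=0$ gives Eq. (1).

The term $H_B$ attaches Caldeira-Leggett baths [9], identical on all sites. Each $x_j$ couples to its own oscillators through $\frac12[\pi_\alpha^2+\omega_\alpha^2(y_\alpha-c_\alpha x_j)^2]$, and each $Q_j$ has a separate bath of the same form. We take finitely many bath oscillators. Our inequalities hold for every such choice, so they persist in the continuum limit.

The Hamiltonian is bounded below exactly when

$$\lambda^2\le 2u\,\omega_R^2,\qquad\text{that is,}\qquad 4g^2\le g_4\,\omega_R .\tag{3}$$

We write $\langle\cdot\rangle$ for the Gibbs average at temperature $T$, and $\langle\cdot\rangle_0$ for the average with $\lambda=u=0$ and the same baths. Following Ref. [2], we define $\delta x^2=\langle x^2\rangle/\langle x^2\rangle_0-1$ and $\delta Q^2=\langle Q^2\rangle/\langle Q^2\rangle_0-1$.

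*Equilibrium fluctuations.-* Our main result covers the entire range in which the model has an equilibrium state.

**Theorem 1.** *Assume Eq. (3). The following statements hold for all frequencies, all baths and all $T>0$, and in the limit $T\to0$.*

*(a) For all real coefficients $f_j$,*

$$\mathrm{Var}\Big(\sum_jf_jx_j\Big)\le \mathrm{Var}_0\Big(\sum_jf_jx_j\Big),\qquad \mathrm{Var}\Big(\sum_jf_jQ_j\Big)\ge \mathrm{Var}_0\Big(\sum_jf_jQ_j\Big).\tag{4}$$

*(b) On each site, $\langle x^{2n}\rangle\le\langle x^{2n}\rangle_0$ for every positive integer $n$, and*

$$-\frac{\eta}{1+\eta}\le\delta x^2\le0,\qquad \eta=12uT\sum_{\nu\in2\pi T\mathbb Z}\frac1{(\nu^2+\omega_c^2)^2},\tag{5}$$

$$0\le\langle Q^2\rangle-\langle Q^2\rangle_0\le\frac{3\lambda^2\langle x^2\rangle_0^2}{\omega_R^4},\qquad \langle Q\rangle=-\frac{\lambda\langle x^2\rangle}{\omega_R^2}.\tag{6}$$

*(c) $\langle x^2\rangle$ is nondecreasing in $|\lambda|$ and nonincreasing in $\omega_R$, with the other parameters of Eq. (2) fixed. For Eq. (1) it is also nonincreasing in $\omega_R$ at fixed $g$.*

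The proof is in the Supplementary Material. The Raman inequality in Eq. (4) is elementary, and its ground-state analogue for a linearly coupled oscillator is known [6]. The new step is the cavity inequality.

Eliminating the Raman mode gives a retarded attraction between $x^2(\tau)$ and $x^2(\tau')$. This attraction increases the fluctuations, and the resulting interaction need not be convex. We show by a reflection argument that the relevant four-point function is largest at zero separation. A retarded attraction therefore never outweighs an instantaneous repulsion of the same total strength, and Eq. (3) says that the repulsion is at least that strong.

For Eq. (1) at $T=0$ one has $\eta=3g_4/\omega_c$, and the theorem gives

$$-\frac{3g_4}{\omega_c+3g_4}\le\delta x^2\le0,\qquad 0\le\delta Q^2\le\frac{12g^2}{\omega_R^2}.\tag{7}$$

The table compares these bounds with Ref. [2] for $g_4=0.01\,\omega_R$ and $\omega_c=\omega_R/2$.

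| | TWA, near the instability [2] | Exact, every stable $g$ |
|---|---|---|
| $\delta x^2$ | about $+40\%$ | between $-5.7\%$ and $0$ |
| $\delta Q^2$ | about $-40\%$ | between $0$ and $+3\%$ |

Baths leave both signs and the bounds on $\delta x^2$ unchanged.

A weak form of amplification survives. By part (c), turning on $g$ recovers some of the fluctuations that $g_4$ suppresses. The gain is at most a factor $1+\eta$. Neither $\langle x^2\rangle$ nor $|\langle Q\rangle|$ has a peak as $\omega_R$ passes through $2\omega_c$.

The flat-band model of Ref. [3] separates in real space into copies of Eq. (1), so the whole theorem applies to it. The Raman inequality in Eq. (4) also covers the dispersive models of Ref. [3]. Our cavity inequality is proved only for the dispersions of Eq. (2).

*Resonant pair creation.-* To find where the resonance comes from, we allow two reservoir temperatures, $T_c$ and $T_R$. Near resonance and at weak coupling, the standard rotating-wave description is

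$$H_r=\omega_ca^\dagger a+\omega_Rb^\dagger b+\chi a^{\dagger2}a^2+g(a^{\dagger2}b+a^2b^\dagger),$$

$$\dot\rho=-i[H_r,\rho]+\big\{2\kappa(n_c+1)\mathcal D[a]+2\kappa n_c\mathcal D[a^\dagger]+\gamma(n_R+1)\mathcal D[b]+\gamma n_R\mathcal D[b^\dagger]\big\}\rho .\tag{8}$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The frequency $\omega_c$ now includes static shifts, and $\chi$ is the Kerr coefficient. The reservoir occupations are $n_c=(e^{\omega_R/2T_c}-1)^{-1}$ and $n_R=(e^{\omega_R/T_R}-1)^{-1}$.

Let $n_a=a^\dagger a$ and $n_b=b^\dagger b$, with means $\bar n_a$ and $\bar n_b$. We consider steady states that commute with $N=n_a+2n_b$ and have finite moments. In these states phonons convert into photon pairs at the rate

$$I=\kappa(\bar n_a-n_c)=\gamma(n_R-\bar n_b),\tag{9}$$

and

$$\delta x^2=\frac{I}{\kappa(n_c+1/2)},\qquad \delta Q^2=-\frac{I}{\gamma(n_R+1/2)} .$$

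For $\chi=0$, the equation of motion of $a^{\dagger2}b$ gives the exact identity

$$I=R\,\big\langle(4n_a+2)n_b-n_a(n_a-1)\big\rangle,\qquad R=\frac{2g^2\Gamma}{(\omega_R-2\omega_c)^2+\Gamma^2},\tag{10}$$

where $\Gamma=2\kappa+\gamma/2$. The Lorentzian $R$ is the parametric resonance. The operator it multiplies annihilates the vacuum.

The Wigner symbol of this operator is $4|a|^2|b|^2-|a|^4-\frac12$. Truncated Wigner trajectories obey the same identity without the constant $-\frac12$. To lowest order in $g$,

$$I=R\,[(4n_c+2)n_R-2n_c^2],\qquad I_{\rm TWA}=I+\tfrac12R .\tag{11}$$

The first expression vanishes at $T_R=T_c$. The second contains a resonant source at every temperature, including zero.

The source has a simple meaning. A classical mode with half a quantum has temperature $\omega/2$, so at resonance the TWA makes the Raman reservoir twice as hot as the photon reservoir. For $\kappa=\gamma$, the resulting heat current gives $\delta x^2=-\delta Q^2>0$, which is the pattern reported in Ref. [2].

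*Parametric amplification from a temperature bias.-* A real temperature difference drives a real current. Lemonde and Clerk studied this incoherently pumped amplifier by self-consistent perturbation theory [10], and the related heat transfer by phonon-photon conversion was studied in Ref. [11]. The next result holds for Eq. (8) at any coupling, detuning and Kerr coefficient.

**Theorem 2.** *Let $\kappa,\gamma,T_R>0$, $T_c\ge0$ and $g\ne0$.*

*(a) $I>0$ requires $T_R>T_c$, and $I<0$ requires $T_R<T_c$. If $T_R\ge T_c$, then*

$$\frac{\bar n_a^2}{2\bar n_a+1}\le\bar n_b\le n_R,\qquad\text{so}\qquad \bar n_a\le n_R+\sqrt{n_R(n_R+1)}<2n_R+\tfrac12 .\tag{12}$$

*(b) If $T_R>T_c$, then $\liminf_{\kappa\to0}\bar n_a\ge2n_R$.*

*(c) If $T_c=0$, then $\lim_{\gamma\to0}\bar n_b=0$.*

The first sentence of (a) is the second law of thermodynamics [12]. Equation (12) limits the gain, and (b) shows that this limit is reached to within half a photon.

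With a cold photon reservoir, the best amplification therefore lies between $\delta x^2=4n_R$ and $4n_R+1$, and it grows without bound with $T_R$. By (c), the best localization is $\delta Q^2=-2n_R/(2n_R+1)$, which corresponds to cooling the Raman mode to its ground state.

*Experimental platforms.-* Reference [2] suggests terahertz breathing modes of twisted dichalcogenides in split-ring resonators. The proposed spectroscopic signature is unaffected by our results. In $H_r$, the one-phonon and two-photon states hybridize with a splitting $2\sqrt2\,g$, in agreement with Ref. [2] at leading order. Observing this doublet would establish the coupling, but would not imply amplification.

To observe amplification, the sample must be warmer than the reservoir that damps the cavity. A 1 THz mode at 300 K has $n_R\approx5.8$. With a cold photon reservoir, Theorem 2 gives $\delta x^2\gtrsim23$ as $\kappa\to0$, and $\delta Q^2\to-0.92$ as $\gamma\to0$. These are two separate limits of the rotating-wave model, and we have not bounded how fast they are approached. A direct test is the sign change of Eq. (11) when the temperatures cross.

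*Conclusions.-* In equilibrium, the Raman-cavity hybrid has a resonant spectrum but no resonant amplification or localization. The quartic term that stabilizes it also keeps every cavity mode at or below its empty-cavity variance. A temperature bias restores both effects without a coherent drive, and the temperature of the Raman reservoir sets their size. Extending the cavity bound to general dispersions and nonlocal Raman tensors remains open.

**References**

[1] F. Schlawin, D. M. Kennes and M. A. Sentef, Appl. Phys. Rev. **9**, 011312 (2022).
[2] H. P. Ojeda Collado, M. H. Michael, J. Skulte, A. Rubio and L. Mathey, Phys. Rev. Lett. **133**, 116901 (2024); arXiv:2312.14243.
[3] H. P. Ojeda Collado and L. Mathey, arXiv:2511.08586.
[4] J. Galego, C. Climent, F. J. Garcia-Vidal and J. Feist, arXiv:1807.10846.
[5] O. V. Kotov, J. Feist, F. J. García-Vidal and T. O. Shegai, arXiv:2509.05156.
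[6] K. R. Brorsen, arXiv:2610.26732.
[7] S. Chaturvedi, K. Dechoum and P. D. Drummond, arXiv:quant-ph/0105137.
[8] S. Habershon and D. E. Manolopoulos, J. Chem. Phys. **131**, 244518 (2009); for cavity systems see also arXiv:2612.33840.
[9] A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) **149**, 374 (1983).
[10] M.-A. Lemonde and A. A. Clerk, arXiv:1501.01671.
[11] A. Ferreri, D. E. Bruschi, F. K. Wilhelm, F. Nori and V. Macrì, arXiv:2312.09837.
[12] H. Spohn, J. Math. Phys. **19**, 1227 (1978).
[13] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
[14] A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977); G. C. Hegerfeldt, Commun. Math. Phys. **57**, 259 (1977); R. Schrader, Phys. Rev. B **15**, 2798 (1977).
[15] D. C. Brydges, J. Fröhlich and A. D. Sokal, Commun. Math. Phys. **91**, 117 (1983).
[16] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, ibid. **62**, 1 (1978).
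[17] V. V. Dodonov and S. S. Mizrahi, J. Phys. A **30**, 5657 (1997).

---

# Supplementary Material

## I. Imaginary-time representation

On each site,

$$\tfrac12\omega_R^2Q^2+\lambda Qx^2+ux^4=\tfrac12\omega_R^2\Big(Q+\frac{\lambda x^2}{\omega_R^2}\Big)^2+\Big(u-\frac{\lambda^2}{2\omega_R^2}\Big)x^4 .$$

Under Eq. (3), the full potential is thus a sum of nonnegative terms. It obeys $V(z)\ge c|z|-c'$ with $c>0$, where $z$ collects all coordinates.

In the Feynman-Kac formula, write each path as $z+B(\tau)$ with $B$ a Brownian bridge. Replace the time integral by a sum over $M$ slices of width $\epsilon=\beta/M$, where $\beta=1/T$ and $M\ge4$ is even. The weights converge path by path and are bounded by a constant times $e^{c\beta(\sup|B|-|z|)}$. By dominated convergence, all equal-time moments converge as $M\to\infty$. It therefore suffices to prove the inequalities at fixed $M$.

Let $\Lambda$ be the resulting space-time torus. Integrating out the baths gives the weight $e^{-S}$, with

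$$S=\tfrac12x\cdot Ax+\tfrac12Q\cdot CQ+\epsilon\sum_{q\in\Lambda}(\lambda Q_qx_q^2+ux_q^4),\tag{S1}$$

$$x\cdot Ax=\epsilon\omega_c^2\sum_qx_q^2+\tfrac12\sum_{q,q'}t_{q-q'}(x_q-x_{q'})^2 .$$

The kernel $t$ consists of nonnegative nearest-neighbor couplings and one term for each bath oscillator. That term is supported on the time axis and is a nonnegative multiple of $\cosh[\mu_\alpha(M/2-\tau)]$ for $0\le\tau<M$, with $2\cosh\mu_\alpha=2+\epsilon^2\omega_\alpha^2$. The matrix $C$ has the same form as $A$, with $\omega_R$ in place of $\omega_c$ and its own kernel. The free propagators are $G=A^{-1}$ and $D=C^{-1}$, and $\sum_rD_r=1/(\epsilon\omega_R^2)$.

A *reflection* $\theta$ reverses one coordinate, with mirror planes midway between sites. It splits $\Lambda$ into halves $\Lambda_+$ and $\theta\Lambda_+$. Call a function $f$ on $\Lambda$ *bell-shaped* if it is nonnegative, even in each coordinate, and nonincreasing in the periodic distance of each coordinate from zero. We use three facts.

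1. If $f$ is bell-shaped, then $f_{q-q'}\ge f_{q-\theta q'}$ for $q,q'\in\Lambda_+$. Indeed, $q$ is at least as close to $q'$ as to its mirror image.

2. Suppose that $f\ge0$ is even in each coordinate, and that $f_r\ge f_{\theta r}$ whenever $0,r\in\Lambda_+$. Then $f$ is bell-shaped, because each step away from the origin is such a reflection.

3. Convolution preserves the bell shape. This follows from facts 1 and 2 and the identity
$$(f*h)_r-(f*h)_{\theta r}=\sum_{q\in\Lambda_+}(f_q-f_{\theta q})(h_{r-q}-h_{r-\theta q}).$$

The value $t_0$ does not affect $A$, so we choose it large enough that $t$ is bell-shaped. With $|t|=\sum_rt_r$,

$$G=\sum_{n\ge0}\frac{t^{*n}}{(\epsilon\omega_c^2+|t|)^{n+1}} .$$

Hence $G$ is bell-shaped, and so is $D$ by the same argument.

## II. Raman fluctuations

For fixed $x$, Eq. (S1) is Gaussian in $Q$, with covariance $D$ and mean $-\epsilon\lambda Dx^2$. Here $x^2$ is the vector with entries $x_q^2$. Therefore

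$$\mathrm{Cov}(Q)=D+\epsilon^2\lambda^2\,\mathrm{Cov}(Dx^2)\ge D .$$

This proves the Raman inequality in Eq. (4). The argument uses only that the Raman modes are harmonic and couple linearly to functions of the cavity coordinates. It thus applies to any dispersions and couplings of this type for which the potential is confining.

The numbers $\epsilon\omega_R^2D_r$ are probabilities. Translation invariance and Jensen's inequality give

$$\langle Q_0\rangle=-\frac{\lambda\langle x_0^2\rangle}{\omega_R^2},\qquad 0\le\langle Q_0^2\rangle-D_0\le\frac{\lambda^2\langle x_0^4\rangle}{\omega_R^4}.$$

Equation (6) follows from the bound $\langle x_0^4\rangle\le3G_0^2$, proved in Sec. IV.

Integrating out $Q$ leaves the cavity action $\frac12x\cdot Ax+U$, where

$$U=\epsilon u\sum_qx_q^4-\tfrac12\sum_{q,q'}J_{q-q'}x_q^2x_{q'}^2,\qquad J=\epsilon^2\lambda^2D .$$

The kernel $J$ is bell-shaped, and Eq. (3) reads

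$$\sum_rJ_r\le2\epsilon u .\tag{S2}$$

## III. Reflection inequality

The cavity weight is a product of even single-site factors and the exponential of a polynomial with nonnegative coefficients. For such weights, the Griffiths inequalities [13] state that $\langle X\rangle\ge0$ and $\langle XY\rangle\ge\langle X\rangle\langle Y\rangle$ for all monomials $X,Y$ in the $x_q$.

We also use the reflection variables of Ref. [14]. For $q\in\Lambda_+$, write $x_q=s_q+d_q$ and $x_{\theta q}=s_q-d_q$.

**Lemma 1.** *Every polynomial in the $s_q$ and $d_q$ with nonnegative coefficients has nonnegative expectation.*

*Proof.* The terms of the action that involve only one pair $\{q,\theta q\}$ are even in $s_q$ and even in $d_q$.

The remaining terms of minus the action couple different pairs. They have the form $f_{q-q'}x_q^mx_{q'}^m$, with $(f,m)=(t,1)$ or $(J,2)$. Write $x_q^m=e_q+o_q$ and $x_{\theta q}^m=e_q-o_q$. Thus $(e,o)=(s,d)$ for $m=1$, and $(e,o)=(s^2+d^2,2sd)$ for $m=2$. The four terms that join two pairs add up to

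$$2(f_{q-q'}+f_{q-\theta q'})\,e_qe_{q'}+2(f_{q-q'}-f_{q-\theta q'})\,o_qo_{q'} .$$

By fact 1, this polynomial has nonnegative coefficients.

Restrict all $s_q,d_q$ to a symmetric cube and expand the exponential of these terms. Each resulting term integrates a monomial against a weight that is even in every variable, so it is nonnegative. Now let the cube grow. ∎

**Lemma 2.** *Let $f$ be bell-shaped and let $m$ be a positive odd integer. Then*

$$\Phi(r)=\sum_qf_q\langle x_0^m\,x_q\,x_{q+r}^2\rangle$$

*satisfies $0\le\Phi(r)\le\Phi(0)$ for all $r$.*

*Proof.* The first Griffiths inequality gives $\Phi\ge0$. Translate each term by $-q$ and use that $f$ is even. This gives

$$\Phi(r)=\langle Y x_r^2\rangle,\qquad Y=x_0\sum_qf_qx_q^m .$$

By lattice symmetry, $\Phi$ is even in each coordinate. Take a reflection with $0,r\in\Lambda_+$. Then

$$Y=(s_0+d_0)\sum_{q\in\Lambda_+}\big[f_q(s_q+d_q)^m+f_{\theta q}(s_q-d_q)^m\big].$$

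Since $f_q\ge f_{\theta q}\ge0$, the polynomial $Y$ has nonnegative coefficients. Lemma 1 gives

$$\Phi(r)-\Phi(\theta r)=4\langle Ys_rd_r\rangle\ge0 .$$

By fact 2, $\Phi$ is bell-shaped, so its maximum is at $r=0$. ∎

## IV. Cavity fluctuations

### A. Local moments

We combine Lemma 2 with integration by parts, as is done for local quartic interactions in Ref. [15]. Since $\partial_qU=4\epsilon ux_q^3-2x_q\sum_rJ_rx_{q+r}^2$, we have

$$\big\langle x_0^m\,(Af)\cdot x\big\rangle=mf_0\langle x_0^{m-1}\rangle-\Big[4\epsilon u\,\Phi(0)-2\sum_rJ_r\Phi(r)\Big].\tag{S3}$$

By Lemma 2 and Eq. (S2), the bracket lies between $0$ and $4\epsilon u\Phi(0)$. We make three choices of the bell-shaped function $f$.

First, take $f=G$. Then $\langle x_0^{m+1}\rangle\le mG_0\langle x_0^{m-1}\rangle$. By induction,

$$\langle x_0^{2n}\rangle\le(2n-1)!!\,G_0^n=\langle x_0^{2n}\rangle_0 .$$

Second, take $f=G*G$ and $m=3$. Then

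$$\sum_qG_q\langle x_0^3x_q\rangle\le3(G*G)_0\langle x_0^2\rangle .$$

By translation invariance, the left side equals $\Phi(0)$ for $f=G$ and $m=1$. Inserting this into Eq. (S3) gives

$$\langle x_0^2\rangle\ge G_0-12\epsilon u\,(G*G)_0\,\langle x_0^2\rangle .$$

The Fourier eigenvalues of $A$ are at least $\epsilon(\hat\nu^2+\omega_c^2)$, where $\hat\nu=(2/\epsilon)\sin(\epsilon\nu/2)$. Hence

$$\epsilon(G*G)_0\le T\sum_{\nu}(\hat\nu^2+\omega_c^2)^{-2},$$

with the sum over the $M$ Matsubara frequencies. Letting $M\to\infty$ proves Eq. (5) and completes Theorem 1(b).

Third, take $f\equiv1$ and $m=1$. Then

$$\epsilon\omega_c^2\sum_q\langle x_0x_q\rangle\le1 .\tag{S4}$$

### B. Individual modes

We extend Eq. (S4) to all modes by reflection positivity [16]. For a real function $h$ on $\Lambda$, let $Z(h)$ be the integral of $e^{-S}$ with $x\cdot Ax$ replaced by $(x+h)\cdot A(x+h)$. Let $h^\pm$ be the two $\theta$-symmetric functions that agree with $h$ on one of the two halves.

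The matrix $(t_{q-\theta q'})_{q,q'\in\Lambda_+}$ is positive semidefinite. Its nearest-neighbor part is diagonal and nonnegative. Each hyperbolic cosine contributes a sum of two positive rank-one terms in the time indices, or nothing if $\theta$ is spatial. The same holds for the kernel of $C$, and the other terms of $S$ are local. Expanding the couplings between the halves and applying the Cauchy-Schwarz inequality gives

$$Z(h)^2\le Z(h^+)Z(h^-).$$

Since $\langle x\rangle=0$, the expansion of this inequality to second order in $h$ is

$$2W(h)\ge W(h^+)+W(h^-),\qquad W(h)=h\cdot Ah-\langle(h\cdot Ax)^2\rangle .$$

Let $w$ be the minimum of $W(h)/|h|^2$. We have $2|h|^2=|h^+|^2+|h^-|^2$. So if $W(h)=w|h|^2$, the same equality holds for $h^+$ and $h^-$.

Start from a minimizer and one of its nonzero slices perpendicular to some axis. Reflecting at the end of a run of equal slices doubles the run, until it fills the axis. Repeating this for each axis produces a nonzero constant minimizer. For $h\equiv1$, Eq. (S4) gives

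$$W=|\Lambda|\,\epsilon\omega_c^2\Big(1-\epsilon\omega_c^2\sum_q\langle x_0x_q\rangle\Big)\ge0 .$$

Hence $w\ge0$. Setting $h=Gf$ yields $\langle(f\cdot x)^2\rangle\le f\cdot Gf$ for every real $f$. Taking $f$ supported on one time slice completes Theorem 1(a).

### C. Monotonicity

By the second Griffiths inequality, $\langle x_0^2\rangle$ is nondecreasing in each $J_r$. Each $J_r=\epsilon^2\lambda^2D_r$ increases with $|\lambda|$, and $\partial D/\partial\omega_R^2=-\epsilon D*D\le0$ entrywise.

For Eq. (1) at fixed $g$, the kernel $J$ is proportional to

$$\omega_RD_r=\frac{1}{2\sqrt{1+\epsilon^2\omega_R^2/4}}\sum_{n\in\mathbb Z}e^{-\mu|r+nM|},\qquad 2\cosh\mu=2+\epsilon^2\omega_R^2 .$$

This also decreases with $\omega_R$, which proves Theorem 1(c). ∎

## V. Steady state at two temperatures

### A. Balance equations

The Hamiltonian $H_r$ conserves $N$, whose eigenspaces are finite-dimensional. The dissipators give $\frac{d}{dt}\langle N^k\rangle\le-c_k\langle N^k\rangle+c_k'$ with $c_k>0$. Time averages of the evolved vacuum therefore have a stationary limit point that commutes with $N$ and has finite moments. The arguments below apply to every such state, so uniqueness is not needed.

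Put $O=a^{\dagger2}b$ and $I=2g\,\mathrm{Im}\langle O\rangle$. Then

$$\dot{\bar n}_a=2I-2\kappa(\bar n_a-n_c),\qquad \dot{\bar n}_b=-I-\gamma(\bar n_b-n_R),$$

which gives Eq. (9). For $\chi=0$,

$$\frac{d\langle O\rangle}{dt}=-[\Gamma+i(\omega_R-2\omega_c)]\langle O\rangle+ig\langle[O^\dagger,O]\rangle ,$$

and $[O^\dagger,O]=(4n_a+2)n_b-n_a(n_a-1)$. This gives Eq. (10).

The TWA replaces the commutator by the Poisson bracket $4|a|^2|b|^2-|a|^4$. Evaluating both expressions in the uncoupled thermal state gives Eq. (11).

### B. Ceiling on the gain

Let $|i\rangle$ be common eigenvectors of $\rho$ and $N$, with probabilities $\rho_i$. Let $\gamma_L$ be the rate of each jump operator $L$ in Eq. (8), and put $w_{ij}=\sum_L\gamma_L|\langle i|L|j\rangle|^2$. The Hamiltonian drops out of the diagonal of the master equation, which becomes $\sum_j(w_{ij}\rho_j-w_{ji}\rho_i)=0$.

If $\langle N\rangle$ is finite, both $\sum w_{ij}\rho_j$ and $\sum w_{ij}\rho_i$ are finite. Thus $\sum_{ij}w_{ij}\rho_j(h_j-h_i)=0$ for every bounded sequence $h$. Take $h_i=\max(\ln\rho_i,-K)$, for which $\rho_j(h_j-h_i)\ge-\rho_i$. Fatou's lemma as $K\to\infty$ gives the entropy inequality [12]

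$$\sum_{ij}w_{ij}\,\rho_j\ln(\rho_j/\rho_i)\le0 .\tag{S5}$$

By the log-sum inequality, the contribution of $L$ to the left side is at least

$$\gamma_L\langle L^\dagger L\rangle\ln\frac{\langle L^\dagger L\rangle}{\langle LL^\dagger\rangle}.$$

Define the increasing function $\zeta(n)=n/(n+1)$. Summing the four contributions and using Eq. (9), we obtain

$$I\,\ln\frac{\zeta(\bar n_a)^2}{\zeta(\bar n_b)}\le0 .$$

If $I>0$, then $\bar n_a>n_c$ and $\bar n_b<n_R$, so

$$e^{-\omega_R/T_c}=\zeta(n_c)^2<\zeta(\bar n_a)^2\le\zeta(\bar n_b)<\zeta(n_R)=e^{-\omega_R/T_R}.$$

If $I<0$, all these inequalities reverse.

When $T_R\ge T_c$, it follows that $I\ge0$ and $\zeta(\bar n_a)^2\le\zeta(\bar n_b)\le\zeta(n_R)$. For $I=0$ this holds because $\bar n_a=n_c$ and $\bar n_b=n_R$. Rearranging gives Eq. (12) and proves Theorem 2(a).

### C. The two limits

For $T_R>T_c$, Eq. (12) bounds $\langle N\rangle$ uniformly in $\kappa$ and $\gamma$. Any sequence of steady states therefore has a subsequence that converges in trace norm. Each $N$-block of the master equation involves only finitely many blocks of $\rho$, so the limit is stationary for the limiting rates. By Fatou's lemma, the limit has finite $\langle N\rangle$ and $\bar n_b\le n_R$.

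*The limit $\kappa\to0$.* Write $\zeta_R=\zeta(n_R)$. Apply Eq. (S5) to the limit state, divide by $\gamma$, and subtract the nonnegative number $(\bar n_b-n_R)\ln\zeta_R$. The result is

$$\sum_{ij}|\langle i|b|j\rangle|^2\,\big[(n_R+1)\rho_j-n_R\rho_i\big]\ln\frac{\rho_j}{\zeta_R\rho_i}\le0 .$$

Every term is nonnegative, so every term vanishes. This means $b\rho=\zeta_R\,\rho b$.

It follows that $\rho$ commutes with $n_b$ as well as with $N$. It is thus diagonal in the states $|n_a,n_b\rangle$, with weights of the form $q_{n_a}\zeta_R^{\,n_b}$. The Raman dissipator annihilates such a state, so $[H_r,\rho]=0$.

Since $g\neq0$, the states $|n_a,n_b+1\rangle$ and $|n_a+2,n_b\rangle$ must have equal weights. Hence $q_{n+2}=\zeta_Rq_n$, the distribution familiar from two-photon reservoirs [17]. Its even part has mean $2n_R$ and its odd part has mean $2n_R+1$. Every limit state therefore has $\bar n_a\ge2n_R$, and Fatou's lemma proves Theorem 2(b).

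*The limit $\gamma\to0$ at $T_c=0$.* Equation (9) gives $\bar n_a\le\gamma n_R/\kappa\to0$. The limit state is therefore supported on the states $|0,n_b\rangle$, and it is diagonal because it commutes with $N$. The cavity dissipator annihilates it, so $[H_r,\rho]=0$. The weight of $|0,n_b+1\rangle$ then equals that of $|2,n_b\rangle$, which is zero. The limit is the vacuum.

It remains to pass to the limit in $\bar n_b$. Stationarity of $\langle N^2\rangle$ gives

$$2\kappa\langle n_a(2N-1)\rangle+4\gamma\langle n_bN\rangle=4\gamma\big[n_R\langle N\rangle+(2n_R+1)\bar n_b+n_R\big].$$

The first term is nonnegative and $n_bN\ge2n_b^2$. Thus $\langle n_b^2\rangle$ is bounded uniformly in $\gamma$, so $n_b$ is uniformly integrable and $\bar n_b\to0$. This proves Theorem 2(c). ∎
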